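# Homoclinic orbits of every spectral type and hyperchaotic attracting sets in unfoldings of nilpotent singularities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *generic unfolding* of the nilpotent singularity of codimension $n$ in $\mathbb R^n$ is a $C^\infty$ family $X_\mu$ that can be written ([DIR]; [BIR, Lemma 3.1]) as

$$x_j'=x_{j+1}\ \ (j<n),\qquad x_n'=\mu_1+\sum_{j=2}^n\mu_jx_j+x_1^2+h(x,\mu),\tag{1}$$

with $h(x_1,0,\dots,0,\mu)=0$ and $D_xh(0,\mu)=0$. We assume nothing else about $h$.

### Previous results

Apart from the source paper [BIR], the literature is quoted from memory.

* For $n=3$, Ibáñez and Rodríguez [IR] found Shil'nikov homoclinic orbits, and hence strange attractors with one positive Lyapunov exponent.
* For $n=4$, the main theorem of Barrientos, Ibáñez and Rodríguez [BIR, Theorems B and 4.1] gives a hypersurface of bifocal homoclinic orbits. It is constructed near one reversible Hamiltonian equation, $(1-D^2)^2u=u^2$, using [AT, BCT].
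* Drubi, Ibáñez and Rodríguez [DIR] showed that (1) contains generic unfoldings of the lower-dimensional nilpotent singularities. This carries both results to larger $n$, but only inside centre manifolds of dimension at most four, with all other eigenvalues of larger order.
* Later work treats the dynamics near a given bifocus [BIR2, BRR, Ro], or Shil'nikov orbits near Hopf-zero singularities [BIS].

The introduction of [BIR] proposes extending Theorem B to higher dimensions. It also suggests that attractors with more than one positive Lyapunov exponent could appear. I know of no result on the first question beyond the reduction above, and none on the second for the family (1). This paper addresses both.

### New results

Let $\mathcal H_d$ be the set of real monic polynomials of degree $d$ with constant term $1$ and all roots in $\operatorname{Re}r<0$. Fix $p,q\ge1$ with $p+q=n$. Section 2 introduces coordinates
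$$(A,B,\theta,\varepsilon),\qquad A\in\mathcal H_p,\quad B\in\mathcal H_q,\quad \theta>0,\quad \varepsilon>0\text{ small},$$
on an open set of parameters, with $\mu\to0$ as $\varepsilon\to0$. In these coordinates (1) becomes

$$A(D)B(-\theta D)u=u^2+\varepsilon R,\qquad D=d/dt.\tag{2}$$

The eigenvalues of $X_\mu$ at the equilibrium $u=0$ are exactly $\varepsilon$ times the roots of $A(r)B(-\theta r)$. Thus $A$ and $B$ give the shapes of the stable and unstable spectra, and $\theta$ gives their relative size.

**Theorem 1.** *Let $A_0\in\mathcal H_p$ and $B_0\in\mathcal H_q$ be any polynomials with only real roots, of any multiplicities.*

*(a) There is exactly one $\theta_0>0$ for which $A_0(D)B_0(-\theta_0D)u=u^2$ has an orbit homoclinic to $0$. This orbit is unique, and $u$ is positive and strictly log-concave.*

*(b) For every generic unfolding there are a neighbourhood $U$ of $(A_0,B_0)$ in $\mathcal H_p\times\mathcal H_q$ and a smooth function $\Theta$ on $U\times[0,\varepsilon_0)$, with $\Theta(A_0,B_0,0)=\theta_0$, such that (2) has a homoclinic orbit on the hypersurface*
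$$\theta=\Theta(A,B,\varepsilon).$$
*The orbit is nondegenerate, meaning that $TW^s\cap TW^u$ is one-dimensional. Its Melnikov integral with respect to $\theta$ is nonzero.*

Part (a) classifies all homoclinic orbits of the limit family to hyperbolic equilibria with real spectrum, in every dimension and for every index. No reversibility or Hamiltonian structure is used. Perturbing multiple roots produces complex ones.

**Corollary 2.** *For every $p,q\ge1$, every generic unfolding in dimension $p+q$ has a connected hypersurface of nondegenerate homoclinic orbits with the following property. Let $Z^-$ and $Z^+$ be any conjugation-invariant multisets of $p$ and $q$ complex numbers. For all small $\delta>0$, the hypersurface contains parameters arbitrarily close to $0$ at which the stable and unstable spectra are*
$$c_-(-1+\delta Z^-)\quad\text{and}\quad c_+(1+\delta Z^+),\qquad\text{for some }c_\pm>0.$$

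So every pattern of real and nonreal eigenvalues, multiplicities and orderings of real parts occurs on each side of the imaginary axis. In particular:

* If $p,q\ge2$, an open part of the hypersurface is bifocal. If $p$ and $q$ are even, an open part has no real eigenvalue.
* At some points all $n$ eigenvalues are leading. Centre manifold reduction to a lower-dimensional singularity cannot give this.
* The case $p=q=2$ gives Theorem B of [BIR].

An *attracting set* of a diffeomorphism $f$ is a set $\Lambda=\bigcap_{j\ge0}f^j(T)$, where $T\neq\emptyset$ is compact and $f(T)\subset\operatorname{int}T$. Call it *$k$-expanding* if, for some $c>1$, the cocycle $c^{-1}Df$ over $\Lambda$ is uniformly hyperbolic with unstable bundle of rank $k$. For a flow $\phi^t$, apply these definitions to any positive-time map.

The unstable cone field extends to a neighbourhood of $\Lambda$. Hence **every** point $x$ of the open basin has at least $k$ positive Lyapunov exponents, in the sense that the $k$-th singular value of $D\phi^t(x)$ grows exponentially.

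**Theorem 3.** *For every $k$ there is $n_0$ with the following property. For $n\ge n_0$, every generic unfolding (1) has an open set of parameters, accumulating at $0$, for which $X_\mu$ has a $k$-expanding attracting set. These sets shrink to the singularity as $\mu\to0$.*

I do not estimate $n_0$, and I do not claim that these attracting sets are transitive. Theorem C of [BIR], on Bykov cycles, is not considered here.

The proof of Theorem 1 borrows ideas from total positivity (Schoenberg and Karlin; used for solitary waves by Albert), the sliding method (Berestycki–Nirenberg), and Krasnosel'skii's theory of positive operators. The proof of Theorem 3 follows the strategy of realizing prescribed vector fields on invariant manifolds, used for other equations by Poláčik and by Kozlov–Vakulenko.

## 2. Rescaling

We use the rescaling of [BIR], centred at an equilibrium. Fix $\sigma=\pm1$ and put
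$$\mu_1=-\varepsilon^{2n}/4,\qquad \mu_j=\varepsilon^{n-j+1}\nu_j\ \ (j\ge2),\qquad x_1(t)=\sigma\varepsilon^n\big(u(\varepsilon t)-\tfrac12\big).$$
Then (1) becomes
$$\sigma u^{(n)}-\sigma\sum_{j\ge2}\nu_ju^{(j-1)}+u=u^2+\varepsilon^{-2n}h.$$

By Hadamard's lemma, $h=\sum_{i\ge1,\,j\ge2}x_ix_jh_{ij}(x,\mu)$. So $\varepsilon^{-2n}h$ is $\varepsilon$ times a smooth function that vanishes when $u'=\dots=u^{(n-1)}=0$. Moving its linear part to the left gives

$$P(D)u=u^2+\varepsilon R(u,\dots,u^{(n-1)};P,\varepsilon).\tag{3}$$

Here $R$ is smooth, also at $\varepsilon=0$, and has no constant or linear part in the phase variables. The polynomial $P$ has constant term $1$, leading coefficient $\sigma$, and other coefficients $-\sigma\nu_j+O(\varepsilon)$. Thus, for $P$ in any bounded open set and small $\varepsilon>0$, the pair $(P,\varepsilon)$ gives smooth coordinates on an open set of parameters $\mu$.

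Take $\sigma=(-1)^q$. If $P$ has $p$ roots in the left half-plane and $q$ in the right, it factors uniquely and smoothly as $A(cr)B(-c\theta r)$, where $c=\theta^{-q/n}$. Rescaling time by $c$ and renaming $\varepsilon/c$ as $\varepsilon$ gives (2).

## 3. The limit equation with real spectrum

### 3.1. An integral equation

Let $C_0^m$ be the space of functions on $\mathbb R$ whose derivatives of orders $0,\dots,m$ are continuous and vanish at infinity. Write $C_0=C_0^0$. For $b\in\mathbb R$ put
$$E_bf(t)=\int_0^\infty e^{-x}f(t-bx)\,dx.$$
Then $E_0=I$. For $b\ne0$, the map $E_b:C_0^m\to C_0^{m+1}$ is the inverse of $1+bD$.

For $a\in\mathbb R^n\setminus\{0\}$, with zero entries allowed, put $K=K_a=E_{a_1}\cdots E_{a_n}$. For real $z$,

$$Ke^{-zt}=e^{-zt}\prod_j(1-a_jz)^{-1}\quad\text{if all }a_jz<1,\tag{4}$$

and the integral diverges otherwise.

A *pulse* for $a$ is a nonzero $u\in C_0$ with $u=K(u^2)$. Pulses are exactly the homoclinic solutions to $0$ of $\prod_j(1+a_jD)u=u^2$. If a pulse exists, then $a$ has entries of both signs, since otherwise $0$ is a sink or a source.

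Fix a pulse $u$, and put $\lambda_\pm=1/\max_j(\pm a_j)$. The operator $K$ is convolution with a probability density $J$ that is positive on $\mathbb R$. In particular $u>0$.

As a convolution of log-concave densities, $J$ is log-concave. By (4), the function $J'/J$, defined almost everywhere, decreases from $\lambda_-$ to $-\lambda_+$. Therefore

$$J(t-s)/J(t)\ \text{ lies between }\ e^{\lambda_+s}\text{ and }e^{-\lambda_-s}.\tag{5}$$

Let $\mathcal D$ consist of the continuous $v$ such that $e^{zt}v(t)$ is bounded for every $z\in(-\lambda_-,\lambda_+)$. Each $E_{a_j}$ preserves $\mathcal D$, and $u\in\mathcal D$ by the stable manifold theorem.

For $v\in\mathcal D$, the product $uv$ is integrable against both exponentials in (5), so $K(uv)/J$ is bounded. Also by (5), $u/J=K(u^2)/J$ is bounded below by a positive constant. Hence

$$K(uv)/u\ \text{ is bounded for every }v\in\mathcal D.\tag{6}$$

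Define probability densities and an averaging operator by
$$\pi_t(s)=\frac{J(t-s)u(s)^2}{u(t)},\qquad Mf(t)=\int f\pi_t=\frac{K(u^2f)(t)}{u(t)}.$$
By the same estimates, all the $\pi_t$ lie between two fixed positive integrable functions.

Put $\rho=-u'/u$. Then $\rho(t)=-\int(J'/J)(t-s)\pi_t(s)\,ds$, so $\rho$ is bounded. Dominated convergence and the identity $u'=2K(uu')$ give

$$\rho(\pm\infty)=\pm\lambda_\pm,\qquad \rho=2M\rho.\tag{7}$$

Call $f$ *single-crossing* if there are no $t<t'$ with $f(t)>0>f(t')$.

**Lemma 4.** *Let $f$ be continuous and integrable against every $\pi_t$.*

1. *If $f$ is single-crossing, so is $Mf$. If $f$ is nondecreasing, so is $Mf$.*
2. *If $f$ is bounded, nondecreasing and nonconstant, then $(Mf)'>0$ everywhere.*
3. *If $f$ is nondecreasing and nonconstant, and $\varphi$ is bounded and continuous, then $C\,Mf\pm M\varphi$ are nondecreasing for all large $C$.*

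*Proof.* Covariance with respect to $\pi_t$ is given by

$$\operatorname{Cov}_t(g,f)=\iint_{s<s'}(g(s')-g(s))(f(s')-f(s))\,\pi_t(s)\pi_t(s')\,ds\,ds'.\tag{8}$$

For $t<t'$, the ratio $\gamma=\pi_{t'}/\pi_t$ is positive and bounded. It is nondecreasing because $J$ is log-concave. Moreover,
$$Mf(t')-Mf(t)=\operatorname{Cov}_t(\gamma,f).$$

(1) The second assertion follows from (8). The first is clear if $f$ has one sign. Otherwise there is $s_0$ with $f\le0$ to its left and $f\ge0$ to its right. Then $Mf(t')=\int\gamma f\pi_t\ge\gamma(s_0)Mf(t)$.

(2) Since $J$ is Lipschitz, we may differentiate under the integral. This gives $(Mf)'(t)=\operatorname{Cov}_t\big((J'/J)(t-\cdot),f\big)$. Both arguments are nondecreasing and nonconstant, so (8) is positive.

(3) Choose $s_-<s_0<s_+$ and $d>0$ with $f(s_-)+d\le f(s_0)\le f(s_+)-d$. There is $m_0>0$ such that every $\pi_t$ gives mass at least $m_0$ to each of $(-\infty,s_-)$ and $(s_+,\infty)$.

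In (8), with $g=\gamma$, keep only $s<s_0<s'$ and write
$$\gamma(s')-\gamma(s)=[\gamma(s')-\gamma(s_0)]+[\gamma(s_0)-\gamma(s)].$$
For the first term keep only $s<s_-$, and for the second only $s'>s_+$. This yields
$$\operatorname{Cov}_t(\gamma,f)\ge dm_0\int|\gamma-\gamma(s_0)|\,\pi_t.$$
On the other hand, $|\operatorname{Cov}_t(\gamma,\varphi)|\le2\|\varphi\|_\infty\int|\gamma-\gamma(s_0)|\pi_t$. So any $C\ge2\|\varphi\|_\infty/(dm_0)$ works. ∎

### 3.2. Every pulse is log-concave

**Lemma 5.** *The function $\rho$ is strictly increasing.*

*Proof.* For $\tau>0$ put
$$w_\tau(t)=\frac{u(t-\tau)}{u(t)}=\exp\int_{t-\tau}^t\rho.$$
By translation invariance, $w_\tau=M(w_\tau^2)$. By (7), $w_\tau$ tends to $e^{-\lambda_-\tau}<1$ at $-\infty$ and to $e^{\lambda_+\tau}>1$ at $+\infty$, locally uniformly in $\tau$. Therefore the set
$$\Omega=\{\tau>0:\ w_\tau'(t)>0\text{ whenever }w_\tau(t)=1\}$$
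is open.

We claim that $\tau\in\Omega$ if and only if $w_\tau$ is nondecreasing. If $w_\tau$ is nondecreasing, Lemma 4(2) gives $w_\tau'>0$ everywhere.

Conversely, let $\tau\in\Omega$. Then $w_\tau$ takes the value $1$ exactly once, transversally. So $w_\tau-c$ is single-crossing for all $c$ near $1$. If $c>0$ and $w_\tau-c$ is single-crossing, then so is
$$M(w_\tau^2-c^2)=w_\tau-c^2.$$
Repeated squaring shows that $w_\tau-c$ is single-crossing for every $c>0$. Hence $w_\tau$ is nondecreasing. This proves the claim, and shows that $\Omega$ is closed in $(0,\infty)$.

Finally, $\Omega$ contains all large $\tau$. Choose $T$ with $\rho<0$ on $(-\infty,-T]$ and $\rho>0$ on $[T,\infty)$. Suppose $u(t-\tau)=u(t)$. The two points cannot lie in the same one of these half-lines. For large $\tau$, neither lies in $[-T,T]$, because the value at the other would be less than $\min_{[-T,T]}u$. So $t-\tau<-T$ and $t>T$, and $w_\tau'(t)=\rho(t)-\rho(t-\tau)>0$.

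Thus $\Omega=(0,\infty)$, and $w_\tau'>0$ everywhere for all $\tau>0$. This says that $\rho(t)>\rho(t-\tau)$. ∎

### 3.3. The linearization

Put $Lv=v-2K(uv)$ for $v\in C_0$.

**Lemma 6.** *Suppose $Lv=ug$, where $g$ is nondecreasing and $ug\in\mathcal D$. Then $g$ is constant. If $g=0$, then $v\in\mathbb Ru'$.*

*Proof.* Since $uv\in\mathcal D$, we have $v=ug+2K(uv)\in\mathcal D$. By (6), $\psi=K(uv)/u$ is bounded. Also $v/u=2\psi+g$, so
$$\psi=2M\psi+Mg.$$

Consider the set of $c\in\mathbb R$ for which $\psi+c\rho$ is nondecreasing. It is nonempty by Lemma 4(1), Lemma 4(3) and $\rho=2M\rho$. It is closed, and it is bounded below by Lemma 5. Let $c$ be its minimum and put $f=\psi+c\rho$. Then
$$f=M(2f+g).$$

If $2f+g$ were nonconstant, Lemma 4(3) with $\varphi=2\rho$ would make $f-\rho/C$ nondecreasing for some $C>0$. This contradicts the minimality of $c$. So $2f+g$ is constant. Both $f$ and $g$ are nondecreasing, so both are constant.

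If $g=0$, then $f=2f$, so $f=0$ and $v=2u\psi=2cu'$. ∎

### 3.4. Compactness

**Lemma 7.** *Let $u_m$ be pulses for vectors $a^m\to a$, with $\|a^m\|_\infty=1$. After translations, a subsequence converges uniformly to a pulse for $a$.*

*Proof.* Every pulse satisfies $\int u=\int u^2$, so $\max u>1$. If the maximum is attained at $t_0$, log-concavity gives $u((t+t_0)/2)^2\ge u(t_0)u(t)$. Integration gives $\max u\le2$.

Choose $j$ with $|a_j^m|=1$. The function $u_m+a_j^mu_m'$ is an average of translates of $u_m^2$, so it takes values in $[0,4]$. Hence $|u_m'|\le4$.

Time reversal changes $a$ to $-a$, so we may assume $\sum a_j\ge0$. Translate so that $u_m(0)=1/2$ and $u_m$ increases on $(-\infty,0]$. A subsequence converges locally uniformly to a bounded log-concave $u$, and $u=K_a(u^2)$ by dominated convergence.

The limit solves an analytic differential equation, so it is analytic. It is positive, because a zero would force a log-concave function to vanish on a half-line. Its limits at $\pm\infty$ exist and solve $x=x^2$. Clearly $u(-\infty)=0$.

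Suppose $u(+\infty)=1$. Then $f=-\log u$ is convex and decreases to $0$. It is positive by analyticity, and $r=-f'(t)\ge0$ tends to $0$ as $t\to\infty$. Log-concavity gives $u(s)\le u(t)e^{r(s-t)}$. By (4), for large $t$,
$$u(t)\le u(t)^2\prod_j(1+2a_jr)^{-1}.$$
Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, it follows that
$$f(t)\le-2r\sum_j a_j+4nr^2\le4nf'(t)^2.$$
Thus $(\sqrt f)'\le-1/(4\sqrt n)$ for all large $t$, which is impossible.

So $u(+\infty)=0$ and $u$ is a pulse. The $u_m$ are unimodal, so their tails are uniformly small and the convergence is uniform. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Part (a).** Let
$$\mathcal B=\big([0,\infty)^p\setminus\{0\}\big)\times\big([0,\infty)^q\setminus\{0\}\big).$$
For $(\alpha,\beta)\in\mathcal B$ and $\theta>0$, put $a=(\alpha,-\theta\beta)$.

Let $Y=\{v\in C_0:v(0)=v(1)\}$. If $u$ is a pulse, Lemma 5 and (7) show that $u(t+1)-u(t)$ has exactly one zero, and that this zero is simple. So exactly one translate of $u$ lies in $Y$, and the derivative of that translate does not lie in $Y$. Define
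$$\mathcal S=\{(\alpha,\beta,\theta,u):u\in Y\text{ is a pulse for }a\}.$$
We show that the projection $\mathcal S\to\mathcal B$ is bijective.

*It is a local homeomorphism.* Put $F(u,\theta)=u-K_a(u^2)$. The kernel of $K_a$ depends continuously in $L^1$ on $a\ne0$. Indeed, one factor is an exponential density that varies continuously in $L^1$, and the other factors average its translates. Taking Fourier transforms verifies the integrated form of the identity
$$\theta\,\partial_\theta K_a=\sum_{j>p}(E_{a_j}-I)K_a.$$
The right side is norm-continuous for the same reason. Hence $F$ and its derivative in $(u,\theta)$ are continuous in all variables, including $(\alpha,\beta)\in\mathcal B$.

At a pulse, this derivative is

$$(v,\vartheta)\mapsto Lv+\frac{\vartheta}{\theta}\,ug,\qquad g=\sum_{j>p}\Big(1-\frac{E_{a_j}u}{u}\Big).\tag{9}$$

For $a_j<0$, the ratio $E_{a_j}u/u$ is an average of the functions $u(t+\tau)/u(t)$ with $\tau>0$. These are strictly decreasing by Lemma 5. Thus $g$ is strictly increasing, and $ug\in\mathcal D$.

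The operator $v\mapsto K(uv)$ is compact on $C_0$ by Arzelà–Ascoli, so $L$ is Fredholm of index zero. By Lemma 6, its kernel is $\mathbb Ru'$ and its range does not contain $ug$. Since $u'\notin Y$, the map (9) is an isomorphism $Y\times\mathbb R\to C_0$. The implicit function theorem with a continuous parameter now applies.

*It is proper.* Take a sequence in $\mathcal S$ whose projection converges in $\mathcal B$. Rescale time so that $\|a^m\|_\infty=1$, and apply Lemma 7 to a subsequence. The limiting vector has a pulse, so it has entries of both signs. Hence $\theta_m$ and the time scales converge in $(0,\infty)$.

Undoing the scaling, translates of the original pulses converge uniformly to a pulse. Their translates in $Y$ also converge, because the unique zero of $u(t+1)-u(t)$ is a sign change.

*Each fibre is one point.* For a proper local homeomorphism, the number of points in a fibre is finite and locally constant. Since $\mathcal B$ is connected, it suffices to examine $\alpha=(1,0,\dots,0)$ and $\beta=(1,0,\dots,0)$. There the equation is
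$$u+(1-\theta)u'-\theta u''=u^2.$$
Multiplying by $u'$ and integrating forces $\theta=1$. The pulses are then exactly the translates of $\frac32\operatorname{sech}^2(t/2)$.

Writing $A_0=\prod(1+\alpha_ir)$ and $B_0=\prod(1+\beta_jr)$, we obtain (a).

**Part (b).** Let $\mathcal G$ be the left side of (2) minus the right side. It is a smooth map of $u\in C_0^n$ and the parameters into $C_0$.

At $(A,B,\varepsilon)=(A_0,B_0,0)$ we have $\mathcal G=K_a^{-1}F$. So at the pulse, its derivative in $(u,\theta)$ is $K_a^{-1}$ composed with (9). Both $K(uv)$ and $ug$ belong to $C_0^n$. Hence this derivative is an isomorphism
$$(Y\cap C_0^n)\times\mathbb R\to C_0.$$
The implicit function theorem gives $\Theta$ and a smooth family of homoclinic solutions.

For nearby parameters the derivative remains an isomorphism, and $u'\notin Y$. Therefore $\ker D_u\mathcal G=\mathbb Ru'$, which is nondegeneracy. Also $\partial_\theta\mathcal G\notin\operatorname{ran}D_u\mathcal G$. By the Fredholm alternative, this says that the Melnikov integral is nonzero. ∎

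**Corollary 2.** Apply (b) to $A_0=(1+r)^p$ and $B_0=(1+r)^q$, with $U$ connected. Take $A$ with roots $-1+\delta Z^-$ and $B$ with roots $-1-\delta Z^+$, rescaling each set of roots so that the constant term is $1$. For small $\delta$ we have $(A,B)\in U$, and $\varepsilon\in(0,\varepsilon_0)$ is arbitrary. ∎

## 5. Proof of Theorem 3

We first build a $k$-expanding attracting set in a system of amplitude equations. We then realize those equations at a multiple Hopf bifurcation of $P(D)u=u^2$.

We use three standard facts.

* **(R1)** Having a $k$-expanding attracting set is a $C^1$-open property. This follows from the persistence of trapping regions and of invariant cone fields.
* **(R2)** Let $\Lambda$ be such a set for the flow on a locally invariant submanifold, whose normal bundle over $\Lambda$ is uniformly contracted. Then $\Lambda$ is such a set for the ambient flow.
* **(R3)** If $\Lambda$ is such a set for $I'=V(I)$, then $\Lambda\times\mathbb T^N$ is one for any extension $I'=V(I)$, $\varphi'=b(I)$.

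In (R2), a thin tube around a small trapping region is trapping. In (R2) and (R3), the cocycle $c^{-1}Df$ is block triangular and the new diagonal block is contracting. So it remains hyperbolic, with the same unstable rank.

### 5.1. Amplitude equations

**Lemma 8.** *For every $k$ there are $N$ and real numbers $\lambda_j,c_{jl},d_j$ such that*

$$I_j'=I_j\Big(\lambda_j+\sum_lc_{jl}I_l+d_jI_j^2\Big),\qquad j=1,\dots,N,\tag{10}$$

*has a $k$-expanding attracting set in $(0,\infty)^N$.*

*Proof.* A suspended Plykin attractor is a $1$-expanding attracting set of a flow in $\mathbb R^3$. Take the product of $k$ copies. After an affine change and a cutoff, we get a smooth field $V$ on the cube $[1,2]^{3k}$ with a $k$-expanding attracting set in the interior.

The functions $\sqrt{1+\ell\cdot x}$, with $\ell$ near $0$, span a dense subspace of $C^1$ on the cube. Indeed, their closed span contains their $\ell$-derivatives at $0$, which are nonzero multiples of all the monomials. Approximating $V_i/x_i$ and using (R1), we may assume that
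$$V_i(x)=x_i\sum_jb_{ij}\sqrt{1+\ell_j\cdot x},$$
with a finite sum. Now consider
$$x_i'=x_i\sum_jb_{ij}y_j,\qquad \kappa y_j'=y_j(1+\ell_j\cdot x-y_j^2).$$
This system has the form (10). On the critical manifold $y_j=\sqrt{1+\ell_j\cdot x}$, the fast eigenvalues are $-2y_j^2<0$.

By Fenichel's theorem [F], for small $\kappa>0$ this manifold perturbs to a locally invariant, normally contracting graph, which converges to it in $C^1$ as $\kappa\to0$. The field on the graph therefore converges to $V$ in $C^1$. Apply (R1) and (R2). ∎

### 5.2. Interpolation by stable polynomials

Call a real polynomial $S$ *stable* if $S(0)=1$ and all its roots lie in $\operatorname{Re}r<0$.

**Lemma 9.** *Let $\xi_1,\dots,\xi_s>0$ be distinct and let $w\in(\mathbb C^*)^s$. In every sufficiently large degree there is a stable $S$ with $S(i\xi_l)=w_l$ for all $l$.*

*Proof.* Let $\Gamma\subset(\mathbb C^*)^s$ be the set of value vectors of stable polynomials. It is closed under multiplication.

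Real polynomials of degree at most $2s$ that vanish at $0$ take arbitrary values at the points $i\xi_l$. So the values of a stable polynomial of degree greater than $2s$ can be perturbed freely without changing its degree or its stability. In particular, $\Gamma$ has interior points.

Every vector of moduli is attained. To see this, choose a real polynomial $T>0$ on $\mathbb R$ with $T(0)=1$ and $T(\xi_l^2)=|w_l|^2$. A positive combination of squares of Lagrange polynomials will do. Since $T(-r^2)$ has no imaginary roots, it equals $S(r)S(-r)$ with $S$ stable. Then $|S(i\xi_l)|=|w_l|$.

Multiplying an interior point of $\Gamma$ by a suitable element of $\Gamma$ therefore gives an interior point on the unit torus. Points of finite order are dense in the torus, so one of them is interior. Taking a power shows that the identity is interior. Since $(\mathbb C^*)^s$ is a connected group, $\Gamma=(\mathbb C^*)^s$.

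It follows that $w$ is attained by a stable multiple $S$ of $(1+r)^{2s+1}$. To raise the degree by any $j\ge1$, take $(1+\eta r)^jS_\eta$. Here $\eta>0$ is small, and $S_\eta$ is a perturbation of $S$ with values $w_l(1+i\eta\xi_l)^{-j}$. ∎

### 5.3. A multiple Hopf point

Fix the data of Lemma 8 and rationally independent numbers $\omega_1,\dots,\omega_N>0$. Consider $P(D)u=u^2$ with
$$P(r)=S(r)\prod_j(1+r^2/\omega_j^2),\qquad S\text{ stable},\qquad P'(i\omega_j)=i.$$
Put $G(\xi)=1/P(i\xi)$, so that $G(0)=1$.

By the centre manifold and normal form theorems, there is a normally contracting centre manifold, of any desired finite smoothness, on which

$$z_j'=z_j\Big(i\omega_j+\sum_lC_{jl}|z_l|^2+Q_j(|z_1|^2,\dots,|z_N|^2)\Big)+O(|z|^6).\tag{11}$$

Here the $Q_j$ are complex quadratic forms. The reduction depends smoothly on small perturbations of $P$ that preserve its degree, with $i\omega_j$ replaced by the perturbed root.

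Expand $u=U_1+U_2+\cdots$ in homogeneous polynomials in $z,\bar z$, normalized by $U_1=\sum_j(z_j+\bar z_j)$. The *frequency* of $z^\alpha\bar z^\beta$ is $(\alpha-\beta)\cdot\omega$. Let $\mathbf G$ multiply a monomial of frequency $\xi\ne\pm\omega_j$ by $G(\xi)$. We compare Taylor coefficients in $P(D)u=u^2$, where $D$ is differentiation along (11).

In degree two, $U_2=\mathbf G(U_1^2)$. In degree three, the part of $2U_1U_2$ of frequency $\omega_j$ must equal $P'(i\omega_j)z_j\sum_lC_{jl}|z_l|^2$. Hence

$$\begin{aligned}C_{jj}&=-i\big(4+2G(2\omega_j)\big),\\ C_{jl}&=-4i\big(1+G(\omega_j+\omega_l)+G(\omega_j-\omega_l)\big)\qquad(l\ne j).\end{aligned}\tag{12}$$

Let $m>0$ be a constant, to be fixed below. The numbers $\alpha\cdot\omega$, for $\alpha\in\mathbb Z^N$, are distinct. So Lemma 9 gives, in every large degree $n$, a polynomial $P_0$ of the above form with
$$G(2\omega_j)=-2,\qquad G(\omega_j\pm\omega_l)=-\tfrac12\ \ (l\neq j),\qquad G(3\omega_j)=g_j:=1+\frac{imd_j}{48}.$$
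We also require $G(\alpha\cdot\omega)=1$ whenever $|\alpha|_1\in\{3,4\}$ and $\alpha\cdot\omega$ is none of the $\pm3\omega_j$.

For $P_0$, all the $C_{jl}$ vanish by (12). A change $z_j\mapsto z_j(1+\sum_l\gamma_{jl}|z_l|^2)$ preserves the form (11) and removes the terms of frequencies $\pm\omega_j$ from $U_3$. Then
$$U_3=\mathbf G(2U_1U_2),\qquad U_4=\mathbf G(2U_1U_3+U_2^2),$$
and $iz_jQ_j$ is the part of frequency $\omega_j$ of $2U_1U_4+2U_2U_3$.

We now track the dependence on the $g_l$. They enter only through the terms $-4g_lz_l^3$ of $U_3$ and their conjugates. A monomial of degree five and frequency $\omega_j$ has the form $z_j|z_l|^2|z_{l'}|^2$. The only such monomial divisible by a cube is $z_j^3\bar z_j^2$. Its coefficient receives $16g_j$ from $2U_2U_3$ and $32g_j$ from $2U_1U_4$.

Thus $Q_j(I)+48ig_jI_j^2$ is determined by the other prescribed values of $G$. Consequently

$$Q_j(I)=m\,d_jI_j^2+Q_j^0(I),\tag{13}$$

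where $Q_j^0$ is independent of $m$, of $n$ and of the choice of $P_0$.

Consider the system

$$\zeta_j'=\zeta_j\Big(\lambda_j+\sum_lc_{jl}I_l+d_jI_j^2+\frac{Q_j^0(I)}m\Big),\qquad I_l=|\zeta_l|^2.\tag{14}$$

Up to a factor $2$, its equations for $I$ are an $O(1/m)$ perturbation of (10). By (R1) and (R3), we can fix $m$ so large that (14) has a $k$-expanding attracting set. With this $m$ fixed, let $n$ be any sufficiently large degree and choose $P_0$.

### 5.4. Unfolding the Hopf point

Consider $P_0+\delta P_1+\delta'P_2$, where $P_1$ and $P_2$ are real polynomials of degree less than $n$ that vanish at $0$. For large $n$, Hermite interpolation allows the following choices.

Choose $P_1$ with double zeros at $\pm i\omega_j$ and such that, at $\delta=\delta'=0$,
$$\partial_\delta G(2\omega_j)=\frac{im\,c_{jj}}2,\qquad \partial_\delta G(\omega_j\pm\omega_l)=\frac{im\,(c_{jl}\pm c_{lj})}8\quad(l\ne j).$$
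Since $\partial_\delta G(\xi)=-G(\xi)^2P_1(i\xi)$, these conditions prescribe values of $P_1$. They are compatible with $G(-\xi)=\overline{G(\xi)}$. Formula (12) applies whenever $\delta'=0$, and gives $\partial_\delta C_{jl}=mc_{jl}$ at the origin.

Choose $P_2$ with $P_2(i\omega_j)=-im\lambda_j$, and set $\delta'=\delta^2$. The critical roots and the cubic coefficients are then
$$i\omega_j+m\delta^2\lambda_j+O(\delta^3),\qquad C_{jl}=m\delta c_{jl}+O(\delta^2).$$
The quintic terms are given by (13) up to $O(\delta)$.

For $\delta>0$, put $z=\sqrt\delta\,\zeta$ and use $m\delta^2t$ as time. The field on the centre manifold becomes the sum of three terms:

* the rotation $\zeta_j'=i\omega_j\zeta_j/(m\delta^2)$;
* the field (14);
* an error that is $O(\sqrt\delta)$ in $C^1$ on bounded sets.

Let $f$ be the time-one map of (14), and let $\mathcal R_\varphi$, for $\varphi\in\mathbb T^N$, denote coordinatewise rotation. Passing to rotating coordinates removes the first term, leaves (14) unchanged, and preserves the $C^1$ size of the error. Hence the full time-one map is $O(\sqrt\delta)$-close in $C^1$ to $\mathcal R_{\varphi(\delta)}\circ f$ for some $\varphi(\delta)$. This holds on a fixed neighbourhood of the attracting set of (14).

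By (R3), that set is a $k$-expanding attracting set for every $\mathcal R_\varphi\circ f$. Since $\mathbb T^N$ is compact, (R1) applies uniformly in $\varphi$. So for small $\delta>0$ the flow on the centre manifold has a $k$-expanding attracting set. By (R2), so does the equation $P(D)u=u^2$ in $\mathbb R^n$.

Fix such a $\delta$. The leading coefficient of $P$ is positive, and a change of time scale makes it $1$. By (R1), equation (3) with $\sigma=1$ has a $k$-expanding attracting set for all nearby $P$ and all small $\varepsilon>0$. By Section 2, these pairs $(P,\varepsilon)$ form an open set of parameters $\mu$ accumulating at $0$. In the original variables, the attracting set lies within $O(\varepsilon^n)$ of the origin. ∎
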